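\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{A finite elliptic duality containing the Ohno relations and the four-point duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a duality for finite nested sums of theta functions, indexed by words in three letters. Every interior letter carries its own free parameters. Limiting cases include the Ohno--Bradley relation for $q$-multiple zeta values, the extended double Ohno relation of Hirose, Sato and Seki, the four-point duality conjectured by Hirose and proved by Seki, and the formula of Maesaka, Seki and Watanabe. We obtain exact finite forms of the two Ohno relations and an elliptic extension of the four-point duality. The only property of theta functions needed, besides oddness, is the Weierstrass three-term identity.
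\end{abstract}

\maketitle

\section{Introduction}

Throughout, $0<q<1$ and $N\ge0$ is an integer. We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(a;q)_{-1}=1/(1-a/q)$. A tuple of positive integers $\bk=(k_1,\dots,k_r)$ is an \emph{admissible index} if $k_r\ge2$. We identify it with the word $\sy\sx^{k_1-1}\cdots\sy\sx^{k_r-1}$. Its dual $\bk^\dagger$ is obtained by reversing this word and exchanging $\sx$ and $\sy$.

\subsection{Known results}

\subsubsection*{The Ohno--Bradley relation}
For $a,b$ close to $1$, put
\[
O(\bk;a,b)=\sum_{0<m_1<\dots<m_r}\prod_{i=1}^r
\frac{q^{(k_i-1)m_i}}{(1-aq^{m_i})(1-bq^{m_i})(1-q^{m_i})^{k_i-2}} .
\]
Seki and Yamamoto \cite{SY} introduced connected sums in order to prove
\begin{equation}\label{eq:ohno}
O(\bk;\xi,1)=O(\bk^\dagger;\xi,1).
\end{equation}
Putting $\xi=1+(1-q)x$ and expanding in $x$ gives Bradley's $q$-analogue \cite{B} of Ohno's relation \cite{O}. This is the main theorem of \cite{SY}.

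\subsubsection*{The extended double Ohno relation}
Put $\kappa=(1-a)(1-b)$. Let $\tau$ be the anti-automorphism of the algebra generated by $\sx$, $\sy$ and $(1+\kappa\sy\sx)^{-1}=\sum_i(-\kappa\sy\sx)^i$ given by
$\tau(\sx)=(1+\kappa\sy\sx)^{-1}\sy$ and $\tau(\sy)=\sx(1+\kappa\sy\sx)$.
Extend $O$ linearly. Hirose, Sato and Seki \cite{HSS} proved, in a normalization differing by powers of $1-q$, that
\begin{equation}\label{eq:HSS}
O(\sy w\sx;a,b)=O(\sy\,\tau(w)\,\sx;a,b)
\end{equation}
for every $w$ in this algebra. This contains \eqref{eq:ohno} and the double Ohno relation of \cite{HMOS}.

\subsubsection*{The four-point duality}
Let $w=S_1\cdots S_K$ be a word in the six letters $AB$, $AC$, $AD$, $BC$, $BD$, $CD$, which we also regard as two-element sets. Assume that $A\notin S_1$ and $D\notin S_K$. Write $S_j=u_jv_j$, and let $\#_S$ be the number of occurrences of the letter $S$. Put
\[
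L_q(w)=\sum_{0\le n_1\le\dots\le n_K\le N}\prod_{j=1}^K
\Bigl(\frac1{1-q^{n_j}z_j^{u_j}}-\frac1{1-q^{n_j}z_j^{v_j}}\Bigr),
\]
where $\beta,\gamma$ are parameters and
\begin{align*}
z_j^A&=q^{\#\{h\le j\,:\,A\notin S_h\}}, &
z_j^B&=\beta q^{\#\{h\le j\,:\,B\in S_h\}+\#_{CD}},\\
z_j^D&=q^{-N-\#\{h\ge j\,:\,D\notin S_h\}}, &
z_j^C&=\gamma q^{\#\{h\le j\,:\,C\in S_h\}+\#_{BD}}.
\end{align*}
(In the notation of \cite{H}, $\beta=B/A$, $\gamma=C/A$, and $z_j^u=u^{(j)}/A$ whenever $u\in S_j$.) Let $w^\dagger$ be obtained by reversing $w$ and exchanging $AB\leftrightarrow CD$ and $AC\leftrightarrow BD$. In 2026, Hirose \cite{H} conjectured and Seki \cite{S} proved that
\begin{equation}\label{eq:HS}
L_q(w)=L_q(w^\dagger).
\end{equation}
As explained in \cite{H}, this contains Yamamoto's duality for one-variable multiple $q$-polylogarithms \cite{Y}, and hence the Bradley--Zhao and Schlesinger--Zudilin dualities.

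\subsubsection*{The Maesaka--Seki--Watanabe formula}
By \cite{MSW},
\begin{equation}\label{eq:MSW}
\sum_{0<m_1<\dots<m_r<H}\frac1{m_1^{k_1}\cdots m_r^{k_r}}
=\sum\ \prod_{i=1}^r\frac1{(H-a_{i,1})\,a_{i,2}\cdots a_{i,k_i}},
\end{equation}
where the sum on the right is over integers $0<a_{i,1}\le\dots\le a_{i,k_i}<H$ with $a_{i,k_i}<a_{i+1,1}$.

\medskip
We prove one identity which has all of \eqref{eq:ohno}--\eqref{eq:MSW} as degenerate cases.

\subsection{The main theorem}

Fix $p$ with $|p|<1$, and put
\[
[z]=q^{-z/2}\prod_{i\ge0}(1-p^iq^z)(1-p^{i+1}q^{-z}).
\]
We assume that $[n]\ne0$ for all positive integers $n$. For $p=0$ we have $[z]=q^{-z/2}-q^{z/2}$. We also allow the rational case $[z]=z$. In every case $[z]$ is an odd entire function. Put $(z)_n=[z][z+1]\cdots[z+n-1]$ and $(z)_{-n}=1/(z-n)_n$ for $n\ge0$.

Let $W=W_0W_1\cdots W_K$, with $K\ge1$, be a word in the letters $X,Y,Z$. Put
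\[
(\epsilon_j,\delta_j)=(0,1),\ (1,0),\ (1,1)\qquad\text{for } W_j=X,\ Y,\ Z\text{ respectively}.
\]
The dual word $W^\dagger$ is obtained by reversing $W$ and exchanging $X$ and $Y$.

A \emph{decorated word} $\cW$ consists of $W$, complex numbers $\lambda,\mu$, and for each $j$ a list $\bc_j$ of $2(\epsilon_j+\delta_j)$ complex numbers. We put
\[
\lambda_j=\lambda+\sum_{h<j}\epsilon_h,\qquad
\mu_j=\mu+\sum_{h<j}\delta_h,\qquad
P_j(z)=\prod_{c\in\bc_j}[z+c],
\]
and impose three conditions.
\begin{enumerate}
\item[(i)] The sum of the entries of $\bc_j$ is $\lambda_j$, $\mu_j$ or $\lambda_j+\mu_j+1$, according as $W_j$ is $X$, $Y$ or $Z$.
\item[(ii)] $0\in\bc_0$ and $-N\in\bc_K$.
\item[(iii)] Apart from the two zeros forced by (ii), no factor of any $P_j(n)$ with $0\le n\le N$ vanishes. Also $[\lambda+n][\mu+n]\ne0$ for all $n\in\mathbb Z$.
\end{enumerate}
Thus each interior $X$ or $Y$ has one free parameter, and each interior $Z$ has three. The dual $\cW^\dagger$ is the word $W^\dagger$ with the decoration
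\[
\lambda^\dagger=-2N-\mu_{K+1},\qquad \mu^\dagger=-2N-\lambda_{K+1},\qquad
\bc^\dagger_{K-j}=(-N-c)_{c\in\bc_j}.
\]
It again satisfies (i)--(iii).

A \emph{path} is a sequence of integers $0=n_0\le n_1\le\dots\le n_{K+1}=N$. We picture a lattice path which enters column $j$ at height $n_j$ and climbs there to height $n_{j+1}$. It is an \emph{$\epsilon$-path} if $n_{j+1}=n_j$ whenever $\epsilon_j=0$. We define \emph{$\delta$-paths} in the same way. Put
\[
V_\nu(P;n)=\frac{P(-\nu-n)}{[\nu+2n-1][\nu+2n]}
\]
and
\begin{equation}\label{eq:Phi}
\Phi(\cW)=\sum_{\epsilon\text{-paths}}\ \sideset{}{'}\prod_{j=0}^K
\Biggl(\frac1{P_j(n_j)}\prod_{n_j<n\le n_{j+1}}\frac{V_{\lambda_j}(P_j;n)}{P_j(n)}\Biggr).
\end{equation}
Here and below, the prime means that the two vanishing factors in the denominator are omitted. One of them lies in $P_0(0)$ and the other in $P_K(N)$. Let $\Phi^*(\cW)$ be the same sum, taken over $\delta$-paths and with $V_{\mu_j}$ in place of $V_{\lambda_j}$.

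\begin{mainthm}\label{thm:A}
For every decorated word, $\Phi(\cW)=\Phi^*(\cW)=\Phi(\cW^\dagger)$.
\end{mainthm}

\subsection{Finite Ohno relations}

Let $W$ begin with $Z$ or $XY$, and end with $Z$ or $XY$. Fix $\xi\in\mathbb C$, and attach to each letter $W_j=Z$ numbers $a_j,b_j$ with $a_jb_j=\xi$. In $W^\dagger$ each $Z$ keeps its pair of numbers. At height $n$ in column $j$ put
\begin{equation}\label{eq:m}
m=n+i_j,\quad m'=N-n+\ell_j,\qquad\text{where}\quad
i_j=\sum_{h<j}\epsilon_h,\quad \ell_j=\sum_{h>j}\delta_h .
\end{equation}
Define
\[
\pi_j(n)=(1-q^m)^{\delta_j}(1-q^{m'})^{\epsilon_j},\qquad
Q_j(n)=\begin{cases}1-\xi q^m&(W_j=Y),\\ (1-a_jq^m)(1-b_jq^m)&(W_j=Z),\end{cases}
\]
\[
F_N(W)=\sum_{\epsilon\text{-paths}}\ \sideset{}{'}\prod_{j=0}^K
\Biggl(\frac{q^{\delta_j(n_j+i_j)}}{\pi_j(n_j)}\prod_{n_j<n\le n_{j+1}}\frac{Q_j(n)}{\pi_j(n)}\Biggr).
\]

\begin{mainthm}\label{thm:B}
For every $N\ge0$ we have $F_N(W)=F_N(W^\dagger)$. The extended double Ohno relation \eqref{eq:HSS} follows by taking all pairs $(a_j,b_j)$ equal and letting $N\to\infty$.
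\end{mainthm}

The elliptic form of this identity is \eqref{eq:ellohno} below. For words without $Z$ we get the following sharpening of the main theorem of \cite{SY}.

\begin{corollary}\label{cor:ohno}
For an admissible index $\bk=(k_1,\dots,k_r)$, put $r'=\sum_i(k_i-1)$ and $h_i=N+i+\sum_{l>i}(k_l-1)$. For every $N\ge0$, the polynomial in $\xi$
\begin{equation}\label{eq:finiteohno}
\frac{(\xi q;q)_{N+r}}{(q;q)_{N+r'}}
\sum_{0<m_1<\dots<m_r\le N+r}\ \prod_{i=1}^r
\frac{q^{(k_i-1)m_i}\,(q^{h_i-m_i+1};q)_{k_i-2}}{(1-\xi q^{m_i})(1-q^{m_i})^{k_i-1}}
\end{equation}
is invariant under $\bk\mapsto\bk^\dagger$. The limit $N\to\infty$ is \eqref{eq:ohno}.
\end{corollary}

For example, take $\bk=(3)$, $\xi=1$ and $H=N+2$, and let $q\to1$. We get a finite form of $\zeta(3)=\zeta(1,2)$:
\[
\sum_{0<m<H}\frac{1-m/H}{m^3}=\sum_{0<m_1<m_2\le H}\frac1{m_1(1-m_1/H)\,m_2^2}.
\]
For $H=2,3,4$ both sides equal $1/2$, $17/24$, $355/432$.

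\subsection{The elliptic four-point duality}

Let $w=S_1\cdots S_K$ be as in \eqref{eq:HS}. Choose numbers $c_j^u$, for $0\le j\le K$ and $u\in\{A,B,C,D\}$, and numbers $\lambda,\mu$ such that
\begin{equation}\label{eq:cju}
c_j^u-c_{j-1}^u=\begin{cases}0&(u\in S_j),\\1&(u\notin S_j),\end{cases}
\qquad c_0^A=0,\quad c_K^D=-N,\quad \sum_uc_0^u=\lambda+\mu+1 .
\end{equation}
The parameters $c_0^B,c_0^C,\lambda$ are free, and we take them generic. For $S_j=uv$ put
\[
\omega_j(n;\nu)=\frac{[c_j^v-c_j^u]\,[\nu+j-c_j^u-c_j^v]\,[\nu+j+2n]}
{[n+c_j^u]\,[n+\nu+j-c_j^u]\,[n+c_j^v]\,[n+\nu+j-c_j^v]},
\]
and let
\[
I(\nu)=\sum_{0\le n_1\le\dots\le n_K\le N}\ \prod_{j=1}^K\omega_j(n_j;\nu).
\]

\begin{mainthm}\label{thm:C}
We have $I(\lambda)=I(\mu)$. The Hirose--Seki duality \eqref{eq:HS} is a limit of the case $p=0$.
\end{mainthm}

Even for $p=0$, Theorem \ref{thm:C} has one more free parameter than \eqref{eq:HS}. Theorem \ref{thm:A} goes further, since it replaces the six possible shifts in \eqref{eq:cju} by a three-dimensional continuous family at each interior position.

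\subsection{What is new, and what is borrowed}

To my knowledge, Theorems \ref{thm:A}--\ref{thm:C} and Corollary \ref{cor:ohno} are new for general words. The finite Ohno-type identities of \cite{SY2} are of a different kind: they generalize Hoffman's identity for multiple harmonic sums. For $W=ZZ$, the sum \eqref{eq:Phi} is a single sum, and Theorem \ref{thm:A} is the elliptic Bailey transformation of Frenkel and Turaev \cite{FT}.

The idea of transporting a word letter by letter through a connector is due to Seki and Yamamoto \cite{SY}. The shifts in \eqref{eq:cju} are modelled on those of Hirose \cite{H}. Up to diagonal factors, our connector is the matrix of the elliptic well-poised Bailey lemma \cite{Sp,Wa}. Lemma \ref{lem:transport} is a finite matrix form of known recurrence and intertwining properties of the elliptic Fourier transform; see \cite{Za,DS,Sp2}. I claim no novelty for that lemma, but prove it in full.

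\section{Proof of Theorem \ref{thm:A}}

Put $\br{a}{b}_\nu=[a-b][a+b+\nu]$. The classical three-term identity of Weierstrass, which also holds for $[z]=z$, reads
\begin{equation}\label{eq:W}
\br ac_\nu\br bd_\nu=\br bc_\nu\br ad_\nu+\br ab_\nu\br cd_\nu .
\end{equation}
Let $\Theta_e(\nu)$ be the set of functions $[z+c_1]\cdots[z+c_e]$ with $c_1+\dots+c_e=\nu$. Every $P\in\Theta_2(\nu)$ has the form $P(z)=\br z{-c_1}_\nu$. Hence
\begin{equation}\label{eq:W2}
P(-\nu-z)=P(z),\qquad
P(m)=\frac{\br mz_\nu}{\br nz_\nu}P(n)+\frac{\br nm_\nu}{\br nz_\nu}P(z)
\qquad(P\in\Theta_2(\nu)).
\end{equation}

All matrices below are lower triangular and indexed by $0,\dots,N$. Let $D(P)$ be the diagonal matrix with entries $P(n)$. Let $D_\nu(P)$ be the bidiagonal matrix with the same diagonal and with $(n,n-1)$ entry $-V_\nu(P;n)$. Both depend linearly on the function $P$. The \emph{connector} is
\[
M_{\lambda,\mu}(n,m)=\frac{(\mu-\lambda)_{n-m}}{(1)_{n-m}\,(\lambda+2m+1)_{n-m}\,(\mu+n+m)_{n-m}}
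\qquad(n\ge m).
\]
Its diagonal entries are $1$.

\begin{lemma}[Transport relations]\label{lem:transport}
Assume that $[\lambda+n][\mu+n]\neq0$ for all $n\in\mathbb Z$. Then
\begin{align}
M_{\lambda,\mu}\,D(P)&=D_\mu(P)\,M_{\lambda,\mu+1}&&\text{for }P\in\Theta_2(\lambda),\tag{X}\\
M_{\lambda,\mu}\,D_\lambda(P)&=D(P)\,M_{\lambda+1,\mu}&&\text{for }P\in\Theta_2(\mu),\tag{Y}\\
M_{\lambda,\mu}\,D_\lambda(P)&=D_\mu(P)\,M_{\lambda+1,\mu+1}&&\text{for }P\in\Theta_4(\lambda+\mu+1).\tag{Z}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may take all parameters generic. The diagonal entries clearly agree. Let $n>m$, and write $d=n-m$ and $M=M_{\lambda,\mu}(n,m)$.

(X) Put $z=-\mu-n$. Cancelling common factors gives
\begin{align*}
\frac{M_{\lambda,\mu+1}(n,m)}{M}
&=\frac{[\mu-\lambda+d][\mu+n+m]}{[\mu-\lambda][\mu+2n]}=\frac{\br mz_\lambda}{\br nz_\lambda},\\
-\frac{M_{\lambda,\mu+1}(n-1,m)}{[\mu+2n-1][\mu+2n]\,M}
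&=-\frac{[d][\lambda+n+m]}{[\mu-\lambda][\mu+2n]}=\frac{\br nm_\lambda}{\br nz_\lambda}.
\end{align*}
So the $(n,m)$ entry of (X), divided by $M$, is the second identity in \eqref{eq:W2} with $\nu=\lambda$.

(Y) Put $z=-\lambda-m-1$. In the same way,
\begin{align*}
\frac{M_{\lambda+1,\mu}(n,m)}{M}
&=\frac{[\mu-\lambda-1][\lambda+2m+1]}{[\mu-\lambda+d-1][\lambda+n+m+1]}=\frac{\br mz_\mu}{\br nz_\mu},\\
\frac{M_{\lambda,\mu}(n,m+1)}{[\lambda+2m+1][\lambda+2m+2]\,M}
&=\frac{[d][\mu+n+m]}{[\mu-\lambda+d-1][\lambda+n+m+1]}=\frac{\br nm_\mu}{\br nz_\mu}.
\end{align*}
So the $(n,m)$ entry of (Y), divided by $M$, is the same identity with $\nu=\mu$.

(Z) First let $P=fg$ with $f\in\Theta_2(\lambda)$ and $g\in\Theta_2(\mu+1)$. Since $f(n)=f(-\lambda-n)$ and $g(n-1)=g(-\mu-n)$, we have
\[
D_\lambda(fg)=D(f)D_\lambda(g),\qquad D_\mu(fg)=D_\mu(f)D(g).
\]
By (X) and (Y),
\[
M_{\lambda,\mu}D(f)D_\lambda(g)=D_\mu(f)M_{\lambda,\mu+1}D_\lambda(g)=D_\mu(f)D(g)M_{\lambda+1,\mu+1}.
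\]
This proves (Z) for $P=fg$.

Now let $P(z)=\prod_{i=1}^4[z+c_i]$ with $\sum c_i=\lambda+\mu+1$, and put $\nu=c_3+c_4$. We have $\br{c_1-\lambda}{c_2-\lambda}_\nu=[c_1-c_2][\mu+1-\lambda]\neq0$. So by \eqref{eq:W}, the function $[z+c_3][z+c_4]=\br z{-c_3}_\nu$ is a linear combination of
\begin{align*}
\br z{c_1-\lambda}_\nu&=[z+\lambda-c_1][z+\mu+1-c_2],\\
\br z{c_2-\lambda}_\nu&=[z+\lambda-c_2][z+\mu+1-c_1].
\end{align*}
Multiplying by $[z+c_1][z+c_2]$ expresses $P$ as a linear combination of two products $fg$ of the above kind. Since (Z) is linear in $P$, it holds for $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $h\ne0$ be small. Add $h$ to the entry $0$ of $\bc_0$ and to the entry $-N$ of $\bc_K$. In each of these two lists, subtract $h$ from one other entry. Condition (i) still holds, and now no $P_j(n)$ with $0\le n\le N$ vanishes.

Put $T_j=D_{\lambda_j}(P_j)$ if $\epsilon_j=1$, and $T_j=D(P_j)$ otherwise. Put $T_j^*=D_{\mu_j}(P_j)$ if $\delta_j=1$, and $T_j^*=D(P_j)$ otherwise. These matrices are invertible. With $M_j=M_{\lambda_j,\mu_j}$, Lemma \ref{lem:transport} says that $M_jT_j=T_j^*M_{j+1}$. Therefore $U=T_K^{-1}\cdots T_0^{-1}$ and $U^*=(T_K^*)^{-1}\cdots(T_0^*)^{-1}$ satisfy $M_{K+1}U=U^*M_0$. The $(N,0)$ entry of this equation is
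\begin{equation}\label{eq:corner}
\sum_{n=0}^NM_{K+1}(N,n)\,U(n,0)=\sum_{m=0}^NU^*(N,m)\,M_0(m,0).
\end{equation}

The inverse of $D_\nu(P)$ has the entries
\[
D_\nu(P)^{-1}(n,m)=\frac1{P(m)}\prod_{m<l\le n}\frac{V_\nu(P;l)}{P(l)}\qquad(n\ge m).
\]
So $U(n,m)$ is the sum \eqref{eq:Phi}, with no factor omitted and with endpoints $n_0=m$, $n_{K+1}=n$. Only two factors in its denominators can tend to $0$ with $h$, and both equal $[h]$. The one in $P_0(0)$ occurs exactly when $m=0$. The one in $P_K(N)$ occurs exactly when $n=N$. Hence, as $h\to0$, the quantity $[h]^2U(n,m)$ tends to $\Phi(\cW)$ if $(n,m)=(N,0)$, and to $0$ otherwise. The same holds for $U^*$ and $\Phi^*$. Multiplying \eqref{eq:corner} by $[h]^2$ and letting $h\to0$ gives $\Phi(\cW)=\Phi^*(\cW)$.

It remains to identify $\Phi^*(\cW)$ with $\Phi(\cW^\dagger)$. The rotation $(j,n)\mapsto(K-j,N-n)$ maps the $\delta$-paths of $W$ bijectively to the $\epsilon$-paths of $W^\dagger$. Since $P_j$ has an even number of factors, $P^\dagger_{K-j}(N-z)=P_j(z)$. Omitting one factor at each end of the path introduces two signs, which cancel. If $\delta_j=1$, then $\lambda^\dagger_{K-j}=-2N-\mu_j-1$, and so
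\[
V_{\lambda^\dagger_{K-j}}(P^\dagger_{K-j};N-n+1)=V_{\mu_j}(P_j;n).
\]
Thus the two sums agree term by term.
\end{proof}

\section{The Ohno relations}

\subsection{The elliptic relation}

Let $W$ be as in Theorem \ref{thm:B}, and keep the notation \eqref{eq:m}. Fix $s\in\mathbb C$, and for each $W_j=Z$ fix $s_j,t_j$ with $s_j+t_j=s$. For generic $\lambda$, decorate $W$ by $\mu=\lambda+s-N-\sum_j\delta_j$ and
\[
\bc_j=\begin{cases}
(i_j,\ \lambda)&(W_j=X),\\
(-N-\ell_j,\ \lambda+s)&(W_j=Y),\\
(i_j,\ -N-\ell_j,\ \lambda+s_j,\ \lambda+t_j)&(W_j=Z).
\end{cases}
\]
Condition (i) holds because $\lambda_j=\lambda+i_j$ and $\mu_{j+1}=\lambda+s-N-\ell_j$. By the assumption on the ends of $W$, we have $\delta_0=\epsilon_K=1$. For the same reason, $i_j\ge1$ if $j>0$ and $\delta_j=1$, and $\ell_j\ge1$ if $j<K$ and $\epsilon_j=1$. This gives (ii) and (iii).

Write $\Phi(W;\lambda)$ for the resulting sum. The dual decoration has the same form, with $\lambda^\dagger=-N-s-\lambda$ and with the two numbers $s_j,t_j$ of each $Z$ interchanged. The sum is symmetric in $s_j$ and $t_j$. So Theorem \ref{thm:A} gives the \emph{finite elliptic Ohno relation}
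\begin{equation}\label{eq:ellohno}
\Phi(W;\lambda)=\Phi(W^\dagger;-N-s-\lambda).
\end{equation}

\subsection{Proof of the identity in Theorem \ref{thm:B}}

Take $p=0$, so that $[z]=q^{-z/2}(1-q^z)$. By continuity we may assume that $\xi\ne0$. Write $\xi=q^{-s}$, $a_j=q^{-s_j}$, $b_j=q^{-t_j}$ with $s_j+t_j=s$. By a \emph{monomial} we mean an expression $\pm q^{\alpha+\alpha's}$ in which the sign and the rational numbers $\alpha,\alpha'$ do not depend on $q,s,s_j,t_j$.

The factors of $\Phi(W;\lambda)$ are as follows:
\[
\begin{array}{c|l|l}
W_j&P_j(n)&P_j(-\lambda_j-n)\\ \hline
X&[m][\lambda+n]&\text{not used}\\
Y&-[m'][\lambda+s+n]&[m-s][\lambda+m+N+\ell_j]\\
Z&-[m][m'][\lambda+s_j+n][\lambda+t_j+n]&[m-s_j][m-t_j][\lambda+n][\lambda+m+N+\ell_j]
\end{array}
\]
Let $\sigma=\pm1$, and let $\lambda\to\sigma\infty$ through generic real values. Then $[\lambda+z]/[\lambda]\to q^{-\sigma z/2}$. For both $W_j=Y$ and $W_j=Z$, the table gives
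\[
[\lambda]^2\,\frac{V_{\lambda_j}(P_j;n)}{P_j(n)}\longrightarrow
-q^{(m'-m+s)/2-\sigma(N+\ell_j-i_j-4n+1-s)/2}\,\frac{Q_j(n)}{\pi_j(n)}
=g(n)\,q^{\frac{1-\sigma}2(\ell_j-i_j)}\,\frac{Q_j(n)}{\pi_j(n)},
\]
where $g(n)$ is a monomial independent of $j$. For all three letters it gives
\[
\frac{[\lambda]^{\epsilon_j+\delta_j}}{P_j(n_j)}\longrightarrow
g_j\,\frac{q^{(\sigma(\epsilon_j+\delta_j)+\delta_j-\epsilon_j)n_j/2}}{\pi_j(n_j)},
\]
where $g_j$ is a monomial independent of $n_j$. At the two ends of the path, these formulas hold with the vanishing factor omitted on both sides.

Every path climbs exactly once to each height $n=1,\dots,N$. So the product of all the $g(n)$ and $g_j$ does not depend on the path. On an $\epsilon$-path we have $i_j=i_{j+1}-1$ whenever $n_{j+1}\ne n_j$. Summation by parts therefore gives
\[
\sum_j(\ell_j-i_j)(n_{j+1}-n_j)=\sum_j(\epsilon_j+\delta_j)n_j-(i_{K+1}-1)N.
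\]
Hence the part of the exponent of $q$ which depends on the path is
\[
\sum_j\Bigl(\frac{1-\sigma}2(\epsilon_j+\delta_j)+\frac{\sigma(\epsilon_j+\delta_j)+\delta_j-\epsilon_j}2\Bigr)n_j=\sum_j\delta_jn_j .
\]
Put $e=2N+\sum_j(\epsilon_j+\delta_j)$. We have shown that, for either sign $\sigma$, the limit of $[\lambda]^e\,\Phi(W;\lambda)$ is a monomial times $F_N(W)$. The number $e$ is the same for $W^\dagger$, and $[-N-s-\lambda]/[\lambda]$ tends to a monomial. So \eqref{eq:ellohno} implies
\begin{equation}\label{eq:upto}
F_N(W)=\pm q^{\alpha+\alpha's}F_N(W^\dagger)
\end{equation}
for some monomial.

To identify the monomial, take $s_j=t_j=s/2$ and let $s\to-\infty$. Then every $Q_j(n)$ tends to $1$, and both sums in \eqref{eq:upto} have finite positive limits. Thus $\alpha'=0$.

Now let $q\to0$ in these limiting sums. Since $W$ ends with $Z$ or $XY$, every $\epsilon$-path satisfies $\sum\delta_jn_j\ge n_K$. So the leading term comes only from the path with $n_1=\dots=n_K=0$, and it equals $q^{\sum\delta_ji_j}$. The exponent counts the pairs $h<j$ with $\epsilon_h=\delta_j=1$, and so it is the same for $W^\dagger$. Therefore $\alpha=0$ and the sign is $+$. \qed

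\subsection{Proof of Corollary \ref{cor:ohno}}

Take $W=X\cdot YX^{k_1-1}\cdots YX^{k_r-1}\cdot Y$. Then $W^\dagger$ is the corresponding word for $\bk^\dagger$. We show that $F_N(W)$ equals \eqref{eq:finiteohno}.

Let an $\epsilon$-path leave the $i$th letter $Y$ at height $m_i-i$, for $1\le i\le r$. This identifies the $\epsilon$-paths with the sequences $0<m_1<\dots<m_r\le N+r$. There are three kinds of factors.
\begin{itemize}
\item The initial $X$ contributes $1$. The letters $X$ following the $i$th $Y$ contribute $(q^{m_i}/(1-q^{m_i}))^{k_i-1}$.
\item At the tops of the vertical steps, $m$ takes each value in $\{1,\dots,N+r\}\setminus\{m_1,\dots,m_r\}$ once. So the $Q_j$ contribute $(\xi q;q)_{N+r}/\prod_i(1-\xi q^{m_i})$.
\item Along the $Y$-columns, $m'$ descends from $N+r'$ to $0$. It does so in unit steps, except that between the $i$th and $(i+1)$th $Y$ it passes from $h_i-m_i+k_i-1$ to $h_i-m_i$. This skips $k_i-2$ values, or repeats one value if $k_i=1$. So the factors $1-q^{m'}$ contribute $\prod_i(q^{h_i-m_i+1};q)_{k_i-2}/(q;q)_{N+r'}$.
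\end{itemize}
The product is the summand of \eqref{eq:finiteohno}, including its prefactor.

As $N\to\infty$, the factors $(q^{h_i-m_i+1};q)_{k_i-2}$ are uniformly bounded, and they tend to $1$ for fixed $m_i$. By dominated convergence, \eqref{eq:finiteohno} tends to $O(\bk;\xi,1)\,(\xi q;q)_\infty/(q;q)_\infty$. This gives \eqref{eq:ohno}. \qed

\subsection{The extended double Ohno relation as a limit}

We now prove the second assertion of Theorem \ref{thm:B}. Let $(a_j,b_j)=(a,b)$ for all $j$, and define a substitution $\phi$ by
\[
\phi(X)=\sx,\qquad \phi(Y)=(1+\kappa\sy\sx)^{-1}\sy,\qquad \phi(Z)=\sx\sy .
\]
The map $\tau$ exchanges $\phi(X)$ and $\phi(Y)$, and fixes $\phi(Z)$. So $\tau(\phi(v))=\phi(v^\dagger)$ for every word $v$ in $X,Y,Z$. The elements $\phi(v)$ span the algebra in \eqref{eq:HSS}, because
\[
\sy=\phi(Y)+\kappa\,\phi(YZ),\qquad (1+\kappa\sy\sx)^{-1}=1-\kappa\,\phi(YX).
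\]
It therefore suffices to prove
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}F_N(ZvZ)=\frac{(aq;q)_\infty(bq;q)_\infty}{(q;q)_\infty^2}\;O(\sy\,\phi(v)\,\sx;a,b).
\end{equation}

Along a path, each value of $m'$ occurs at most $K+1$ times. So the product of the factors $1/(1-q^{m'})$ is at most $(q;q)_\infty^{-K-1}$. For fixed $n_1,\dots,n_K$, it tends to $1/(q;q)_\infty$.

Put $\rho(m)=(1-aq^m)(1-bq^m)/(1-q^m)$. Along a path, $m$ increases from $0$ to $N+i_K$. It increases by $1$ at each vertical step and at each horizontal step leaving a $Y$ or a $Z$. Take out the common factor $\prod_{m=1}^{N+i_K}\rho(m)$, which tends to $(aq;q)_\infty(bq;q)_\infty/(q;q)_\infty$. The remaining weights, in terms of the value of $m$ after the step, are
\begin{itemize}
\item $q^m/(1-q^m)$ for a horizontal step entering an $X$ or a $Z$;
\item $1/\rho(m)$ for a horizontal step leaving a $Y$ or a $Z$;
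\item $1$ for a vertical step in a $Z$;
\item $\dfrac{1-abq^m}{\rho(m)}=1-\kappa\cdot\dfrac1{\rho(m)}\cdot\dfrac{q^m}{1-q^m}$ for a vertical step in a $Y$.
\end{itemize}

In the series $O$, the letter $\sy$ introduces a new and larger summation variable $m$ with weight $1/\rho(m)$, and the letter $\sx$ multiplies by $q^m/(1-q^m)$. So an interior $X$ acts as $\sx$, and an interior $Z$ acts as $\sx\sy$. Expanding the product over the vertical steps of a $Y$ shows that it acts as $\sum_i(-\kappa\sy\sx)^i\sy$. The first $Z$ has no entering step and acts as $\sy$. The last $Z$ has no leaving step and acts as $\sx$.

Finally, the total weight of a path is bounded by a constant times $q^{n_K}$, uniformly in $N$. This remains true if we take absolute values of all terms in the above expansions. Dominated convergence now gives \eqref{eq:limit}. \qed

\section{Proof of Theorem \ref{thm:C}}

\subsection{The elliptic identity}

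Decorate $W=Z^{K+1}$ by $\lambda$, $\mu$ and $\bc_j=(c_j^A,c_j^B,c_j^C,c_j^D)$. By \eqref{eq:cju}, the entries of $\bc_j$ have sum $\lambda+\mu+2j+1$, so (i) and (ii) hold. Condition (iii) follows from $A\notin S_1$, $D\notin S_K$ and genericity.

Let $K_u$ be the number of letters of $w$ containing $u$. For any path, and for $\nu\in\{\lambda,\mu\}$, the following products telescope:
\begin{align*}
\prod_{j=0}^K\prod_{n_j<n\le n_{j+1}}[\nu+j+2n-1][\nu+j+2n]
&=\frac{(\nu+1)_{2N+K}}{\prod_{j=1}^K[\nu+j+2n_j]},\\
\prod_{j=0}^K\prod_{n_j<n\le n_{j+1}}[n+\nu+j-c_j^u]
&=\frac{(\nu+1-c_0^u)_{N+K_u}}{\prod_{j:\,u\in S_j}[n_j+\nu+j-c_j^u]},\\
\prod_{j=0}^K\prod_{n_j\le n\le n_{j+1}}[n+c_j^u]
&=(c_0^u)_{N+1+K-K_u}\prod_{j:\,u\in S_j}[n_j+c_j^u].
\end{align*}
In the last line, the factor $[0]$ is omitted on both sides when $u$ is $A$ or $D$. Substitute these formulas into $\Phi=\Phi^*$ and cancel the nonzero constants common to both sides. We obtain
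\begin{equation}\label{eq:RI}
\frac{R(\lambda)}{E(\lambda)}\,I(\lambda)=\frac{R(\mu)}{E(\mu)}\,I(\mu),
\end{equation}
where
\[
R(\nu)=\frac{\prod_u(\nu+1-c_0^u)_{N+K_u}}{(\nu+1)_{2N+K}},\qquad
E(\nu)=\prod_{j=1}^K[e_j^{S_j}(\nu)],\qquad
e_j^S(\nu)=\nu+j-\sum_{u\in S}c_j^u .
\]
It remains to show that $R(\lambda)/R(\mu)=E(\lambda)/E(\mu)$.

For $y-x\in\mathbb Z$ put $G(x,y)=(x+1)_{y-x}$. Then
\begin{equation}\label{eq:G}
G(x,y)G(y,z)=G(x,z),\qquad \frac1{G(x,y)}=(-1)^{y-x}\,G(-1-x,-1-y).
\end{equation}
Write $e_j^S=e_j^S(\lambda)$, and let $\bar S$ be the complement of the pair $S$. The balancing condition (i) says that $-1-e_j^S(\mu)=e_j^{\bar S}$.

The difference $e_j^S-e_{j-1}^S$ equals $1$ for $S=S_j$, equals $-1$ for $S=\bar S_j$, and is $0$ for the other four pairs. By \eqref{eq:G}, it follows that
\[
\frac{[e_j^{S_j}(\lambda)]}{[e_j^{S_j}(\mu)]}=-\prod_SG(e_{j-1}^S,e_j^S),
\]
where the product is over all six pairs. Hence
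\begin{equation}\label{eq:E}
\frac{E(\lambda)}{E(\mu)}=(-1)^K\prod_SG(e_0^S,e_K^S).
\end{equation}

Let $S\mapsto S'$ be the involution on pairs induced by exchanging $A$ and $D$. It commutes with taking complements. In $R(\nu)$, the factor for $u=B$ is $G(e_0^{AB}(\nu),e_K^{BD}(\nu))$, and the factor for $u=C$ is $G(e_0^{AC}(\nu),e_K^{CD}(\nu))$. The remaining factors combine to
\[
\frac{G(\nu,e_K^{AD}(\nu))\;G(e_0^{AD}(\nu),\nu+2N+K)}{G(\nu,\nu+2N+K)}=G(e_0^{AD}(\nu),e_K^{AD}(\nu)).
\]
Thus $R(\nu)=\prod_{S\ni A}G(e_0^S(\nu),e_K^{S'}(\nu))$. The three differences $e_K^{S'}(\nu)-e_0^S(\nu)$ add up to $\sum_u(N+K_u)-(2N+K)=2N+K$. Applying \eqref{eq:G} to $1/R(\mu)$ therefore gives
\[
\frac{R(\lambda)}{R(\mu)}=(-1)^K\prod_SG(e_0^S,e_K^{S'})
=(-1)^K\prod_SG(e_0^S,e_K^S)\cdot\prod_SG(e_K^S,e_K^{S'}).
\]
The last product is defined because $c_K^A-c_K^D\in\mathbb Z$. It equals $1$ because $S\mapsto S'$ is an involution and $G(x,y)G(y,x)=1$. Comparing with \eqref{eq:E} and \eqref{eq:RI}, we get $I(\lambda)=I(\mu)$.

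\subsection{The Hirose--Seki duality as a limit}

Put $\psi(z)=[z]'/([0]'\,[z])$, where the prime now denotes the derivative. For $S_j=uv$, let $f_u(z)=[z+c_j^u][z+\nu+j-c_j^u]$, and define $f_v$ in the same way. By \eqref{eq:W},
\[
f_u(z)f_v(n)-f_u(n)f_v(z)=[z-n][z+n+\nu+j]\,[c_j^v-c_j^u][\nu+j-c_j^u-c_j^v].
\]
Differentiating at $z=n$ gives
\begin{equation}\label{eq:psi}
\omega_j(n;\nu)=\psi(n+c_j^u)+\psi(n+\nu+j-c_j^u)-\psi(n+c_j^v)-\psi(n+\nu+j-c_j^v).
\end{equation}

Take $p=0$, so that $\psi(z)=\frac1{1-q^z}-\frac12$. For generic $\beta,\gamma$, choose the parameters so that
\[
q^{\lambda-c_0^B}=\beta q^{\#_{CD}},\qquad q^{\lambda-c_0^C}=\gamma q^{\#_{BD}} .
\]
Add $T$ to $\lambda$, to $\mu$ and to all $c_j^B,c_j^C$. This preserves \eqref{eq:cju}. As $T\to+\infty$, \eqref{eq:psi} gives
\[
\omega_j(n;\nu)\longrightarrow\frac1{1-q^ny_j^u(\nu)}-\frac1{1-q^ny_j^v(\nu)},\qquad
y_j^u(\nu)=\begin{cases}q^{c_j^u}&(u=A,D),\\ q^{\nu+j-c_j^u}&(u=B,C).\end{cases}
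\]
For $u\in S_j$ we have $y_j^u(\lambda)=z_j^u$. So $I(\lambda)\to L_q(w)$.

In the limit of $I(\mu)$, substitute $n_j=N-n'_{K+1-j}$ and use $\frac1{1-y}=1-\frac1{1-1/y}$. The result is $L_q(w^\dagger)$, provided that
\begin{equation}\label{eq:match}
\frac{q^{-N}}{y_j^u(\mu)}=z_{K+1-j}^{\hat u}(w^\dagger)\qquad(u\in S_j),
\end{equation}
where $u\mapsto\hat u$ exchanges $A\leftrightarrow D$ and $B\leftrightarrow C$. For $u=A$ and $u=D$, this is immediate from \eqref{eq:cju}.

For $u=B$ we use $\mu-c_0^B=c_0^C+c_0^D-\lambda-1$ and $c_0^D=-N-K+K_D$. Since $B\in S_j$, they give
\begin{align*}
-N-(\mu+j-c_j^B)&=\lambda-c_0^C+K-K_D+1-\#\{h\le j:B\in S_h\}\\
&=\lambda-c_0^C+(K-K_B-K_D)+\#\{h\ge j:B\in S_h\}.
\end{align*}
Now $K-K_B-K_D=\#_{AC}-\#_{BD}$. So the left side of \eqref{eq:match} is $\gamma q^{\#_{AC}+\#\{h\ge j\,:\,B\in S_h\}}$, which is $z^C_{K+1-j}(w^\dagger)$. The case $u=C$ is symmetric. This proves \eqref{eq:HS} and completes the proof of Theorem \ref{thm:C}. \qed

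\section{The Maesaka--Seki--Watanabe formula as a limit}

Both sides of \eqref{eq:MSW} are empty for $H\le r$, so let $H=N+r+1$. Take $[z]=z$ and
\[
W=X\cdot ZX^{k_1-1}\cdots ZX^{k_r-1}\cdot Z .
\]
For column $j$, let $i$ be the number of letters $Z$ among $W_0,\dots,W_j$. Put
\[
\bc_j=(i,\ \lambda_j-i)\quad(W_j=X),\qquad
\bc_j=(i,\ i-H,\ \lambda_j-i+1,\ \mu_j-i+H)\quad(W_j=Z).
\]
Let $\lambda=T$ and $\mu=-T$, where $T\to\infty$ through non-integers. Conditions (i)--(iii) hold. With $a=n+i$, the leading terms in $T$ are
\[
\begin{array}{c|c|c|c}
W_j&P_j(n)&V_{\lambda_j}(P_j;n)&V_{\mu_j}(P_j;n)\\ \hline
X&Ta&\text{not used}&2\\
Z&T^2a(H-a)&2T(a-1)&2T(H-a)
\end{array}
\]
Every quotient $V/P$ carries the factor $2/T$, and every path has $N$ vertical steps. So the powers of $T$ and $2$ are the same for all paths on both sides of $\Phi=\Phi^*$. We cancel them and pass to the limit.

On an $\epsilon$-path, let $m_i$ be the value of $a$ at which the path leaves the $i$th $Z$. In the $Z$-columns, $a$ takes each of the values $1,\dots,H$ once. So these columns contribute the denominator $H!\,(H-1)!$. The vertical steps contribute the numerator $(H-1)!/(m_1\cdots m_r)$, and the $X$-columns contribute $\prod_i m_i^{1-k_i}$. Thus $\Phi$ gives $1/H!$ times the left side of \eqref{eq:MSW}.

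On a $\delta$-path, $a$ takes each of the values $1,\dots,H$ once, and its current value is repeated on entering each $X$-column with $j\ge1$. In each of the first $r$ letters $Z$, the factors $H-a$ cancel except at the point of entry. The last column must be entered at height $N$, because $V_{\mu_K}(P_K;N)=0$. Let $a_{i,1},\dots,a_{i,k_i}$ be the values of $a$ on entering the columns of the block $ZX^{k_i-1}$. They range over exactly the region in \eqref{eq:MSW}. Thus $\Phi^*$ gives $1/H!$ times the right side of \eqref{eq:MSW}, and the formula follows from Theorem \ref{thm:A}. \qed

\end{document}
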